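\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}[Defn]{Notation}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\chf}[1]{\mathbf{1}_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\tr}[1]{\tau\left[#1\right]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\At}{\widetilde{\mathcal{A}}}
\newcommand{\Nt}{\widetilde{N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}

\title[Sums and L\'{e}vy processes]{The three series theorem and the L\'{e}vy-It\^{o} decomposition for an arbitrary notion of independence}
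\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sums of unbounded self-adjoint operators in a tracial probability space, assuming only that the trace factorizes between each summand and its predecessors. First, we show that the truncated second moment of such a sum is equivalent, with absolute constants, to that of the classical independent sum with the same marginals. Next, we deduce the converse half of the three series theorem, L\'{e}vy's equivalence theorem, and necessary and sufficient conditions for the weak law of large numbers. Finally, we prove the L\'{e}vy-It\^{o} decomposition for all L\'{e}vy processes in such a space, as an identity between operators. No moment assumptions are made.
\end{abstract}

\maketitle

\section{Introduction}
Call two subalgebras of a tracial von Neumann algebra independent if $\tr{bc} = \tr{b}\tr{c}$ for $b$ in the first and $c$ in the second. Classical, free and Fermi independence all have this property, as do the increments of the $q$-Brownian motions. Limit theorems for measurable operators under this hypothesis go back to Batty \cite{Batty}, {\L}uczak \cite{Luczak} and Jajte \cite{Jajte}; see also \cite{LP}. These works show that classical conditions on the summands are \emph{sufficient} for the convergence of series and for laws of large numbers. The problem treated here is whether such conditions are \emph{necessary}.

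The classical proofs of necessity use characteristic functions or symmetrization, and neither is available: the distributions of the summands do not determine the distribution of the sum. For free variables the $R$-transform is a substitute. With its help, necessity was proved by Bercovici and Pata \cite{BP96} for the weak law, by Bercovici \cite{Ber} for the three series theorem, and by Chistyakov and G\"{o}tze \cite{CG} for degenerate convergence of arrays. For general independence there are two-sided inequalities of Rosenthal and Johnson-Schechtman type \cite{JX,JSZ}. They concern norms of sums, and do not apply to sums which are only known to be small in measure. As far as we know, necessity has remained open in this generality.

We prove it in the following form. Let $x_1, \ldots, x_n$ be self-adjoint operators, each independent of its predecessors, and let $\xi_1, \ldots, \xi_n$ be classical independent random variables with the same distributions. Then
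\[
C^{-1}\, \mathbb{E} \Bigl[ 1 \wedge \Bigl( \sum \xi_k \Bigr)^2 \Bigr]
\leq \tau \Bigl[ 1 \wedge \Bigl( \sum x_k \Bigr)^2 \Bigr]
\leq C\, \mathbb{E} \Bigl[ 1 \wedge \Bigl( \sum \xi_k \Bigr)^2 \Bigr]
\]
for an absolute constant $C$ (Theorem~\ref{Thm:Comparison}). So every classical criterion for sums to be tight, or to tend to zero in probability, holds for every notion of independence. The $L^p$-norms of the two sums are also equivalent for all $0 < p \leq 2$, without any assumption of symmetry or centering.

The corresponding problem in continuous time is the structure of processes with independent increments. Hellmich, K\"{o}stler and K\"{u}mmerer \cite{HKK} developed a theory of such processes for general independence, under the assumption of finite variance. A L\'{e}vy-It\^{o} decomposition is known when the independence is specified. Franz \cite{Franz} derived one from the Fock space representation for processes with moments, and Barndorff-Nielsen and Thorbj{\o}rnsen \cite{BNT} obtained one, in distribution, for all free L\'{e}vy processes. Higher variations of general free L\'{e}vy processes were constructed by Anshelevich and Wang \cite{AW} and by Yang \cite{Yang}. We show that every self-adjoint L\'{e}vy process in a tracial probability space has a L\'{e}vy-Khinchine triple, an operator-valued jump measure, and variations of all orders. It is the sum of a drift, a Brownian part, and an integral over its jumps (Theorem~\ref{Thm:Levy-Ito}).

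Both results come from one observation. Although no transform linearizes the addition of independent operators, the trace of the resolvent does so up to a quadratic error, and the bound on the error does not depend on the notion of independence.

\section{Resolvent of a sum}

\subsection{Affiliated operators}
Let $\mc{A}$ be a von Neumann algebra with a faithful normal tracial state $\tau$. The closed densely defined operators affiliated with $\mc{A}$ form a star-algebra $\At$, which is complete for convergence in measure. For $a \in \At$, let $\rk a$ be the trace of the support projection of $\abs{a}$. Then
\[
\rk(a+b) \leq \rk a + \rk b, \quad \rk(ab) \leq \min(\rk a, \rk b), \quad \norm{a}_p^p \leq \norm{a}^p \rk a,
\]
and $\rk$ is lower semicontinuous for convergence in measure. See \cite{FK} for these facts. For self-adjoint operators, convergence in measure implies weak convergence of distributions. We write $\Var a = \norm{a - \tr{a}}_2^2$.

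\begin{Defn}
Two self-adjoint elements of $\At$ are \emph{independent} if the von Neumann algebras generated by their spectral projections are. A sequence $x_1, x_2, \ldots$ of self-adjoint elements is \emph{successively independent} if for each $k$, the algebras $W^\ast(x_k)$ and $W^\ast(x_1, \ldots, x_{k-1})$ are independent.
\end{Defn}

\begin{Notation}
For $x \in \R$, let
\[
w(x) = \frac{x^2}{1+x^2}, \qquad h(x) = \frac{x}{1+x^2}, \qquad r(x) = \frac{-ix}{1-ix} = w(x) - i h(x),
\]
and $R(x) = 1 - r(x) = (1-ix)^{-1}$. For a self-adjoint $u \in \At$, let
\[
G(u) = \tr{r(u)}, \qquad \rho(u) = \tr{w(u)} = \operatorname{Re} G(u) = \norm{r(u)}_2^2.
\]
\end{Notation}

The operators $r(u)$ and $R(u)$ are normal contractions, and $2R(u) - 1$ is unitary. Also,
\begin{equation}
\label{Elementary}
\rho(u) \leq \abs{G(u)} \leq \rho(u)^{1/2}, \qquad \rho(u) \leq \tr{1 \wedge u^2} \leq 2 \rho(u).
\end{equation}
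So $u_n \rightarrow 0$ in measure if and only if $\rho(u_n) \rightarrow 0$. The distributions of $\set{u_n}$ are tight if and only if $\sup_n \rho(\lambda u_n) \rightarrow 0$ as $\lambda \rightarrow 0$.

\begin{Lemma}
\label{Lemma:Perturbation}
For any self-adjoint $u, y \in \At$,
\[
\norm{r(u+y) - r(u)}_2 \leq 2 \rho(y)^{1/2}.
\]
\end{Lemma}

\begin{proof}
Write $y = y_0 + y_1$ with $y_0 = y \chf{\abs{y} \leq 1}$. By the resolvent identity, $\norm{R(u+y_0) - R(u)}_2 \leq \norm{y_0}_2$, and $R(u+y) - R(u+y_0)$ has rank at most $\rk y_1$. The latter operator is half the difference of two unitaries, and so is a contraction. Therefore the left-hand side is at most
\[
\norm{y_0}_2 + (\rk y_1)^{1/2} \leq \bigl( 2 \tr{1 \wedge y^2} \bigr)^{1/2} \leq 2 \rho(y)^{1/2}. \qedhere
\]
\end{proof}

\subsection{Approximate additivity}
The algebraic identity behind the next proposition is familiar from multiple scattering theory, where it expresses the resolvent for two scatterers in terms of their individual $T$-matrices. Its Neumann series need not converge, but it does converge after a perturbation of small rank.

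\begin{Prop}
\label{Prop:Additive}
Let $u, v \in \At$ be self-adjoint. Then
\begin{equation}
\label{Additive-L2}
\norm{r(u+v) - r(u) - r(v)}_2 \leq 9 \norm{r(u) r(v)}_2.
\end{equation}
If $u$ and $v$ are independent, then $\norm{r(u) r(v)}_2^2 = \rho(u) \rho(v)$, and
\begin{equation}
\label{Additive-trace}
\abs{G(u+v) - G(u) - G(v)} \leq 21 \abs{G(u)} \abs{G(v)}.
\end{equation}
\end{Prop}

\begin{proof}
Denote $a = r(u)$, $b = r(v)$, $k = ab$. Since $a$ and $b$ are normal,
\[
\norm{ab}_2^2 = \tau \bigl[ \abs{a}^2 \abs{b}^2 \bigr] = \norm{ba}_2^2.
\]
In the algebra $\At$,
\[
1 - k = R(u) \bigl[ (1-iu)(1-iv) - (-iu)(-iv) \bigr] R(v) = R(u) (1 - iu - iv) R(v).
\]
So $1-k$ is invertible in $\At$, and
\[
R(u+v) = R(v) (1-k)^{-1} R(u).
\]
Let $e = \chf{\abs{k} > 1/2}$ and $k_0 = k(1-e)$. Then $\norm{k_0} \leq 1/2$ and $\tr{e} \leq 4 \norm{k}_2^2$. The operator
\[
R(u+v) - R(v)(1-k_0)^{-1} R(u) = R(v) (1-k)^{-1} k e (1-k_0)^{-1} R(u)
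\]
has norm at most $3$, as its first expression shows, and rank at most $\tr{e}$, as its second one shows. So its $L^1$-norm is at most $12 \norm{k}_2^2$. Next,
\[
(1-k_0)^{-1} = 1 + k - ke + k_0^2 (1-k_0)^{-1},
\]
and each of the last two terms has $L^1$-norm at most $2 \norm{k}_2^2$. We conclude that
\[
R(u+v) = (1-b)(1+ab)(1-a) + E, \qquad \norm{E}_1 \leq 16 \norm{k}_2^2.
\]
Since $1-a$ and $1-b$ are contractions, $\norm{E} \leq 3$. So $\norm{E}_2^2 \leq 48 \norm{k}_2^2$ and $\norm{E}_2 \leq 7 \norm{k}_2$. Rearranging,
\begin{equation}
\label{Defect}
a + b - r(u+v) = ba + (1-b)ab(1-a) + E,
\end{equation}
which gives \eqref{Additive-L2}.

Now let $u, v$ be independent, so that $\norm{k}_2^2 = \rho(u) \rho(v)$. The trace of the right-hand side of \eqref{Defect} is
\[
2 \tr{a} \tr{b} - \tr{a} \tr{b^2} - \tr{a^2} \tr{b} + \tr{(ba)^2} + \tr{E}.
\]
Here $\abs{\tr{a^2}} \leq \rho(u) \leq \abs{G(u)}$, similarly for $b$, and $\abs{\tr{(ba)^2}} \leq \norm{k}_2^2$. This gives \eqref{Additive-trace} with the constant $2 + 1 + 1 + 1 + 16$.
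\end{proof}

Inequality \eqref{Additive-trace} is informative when the summands are small. We now show that it suffices for the sum to be small. The centering is chosen so that the error in \eqref{Additive-trace} is dominated by the main term.

\begin{Prop}
\label{Prop:Step}
Let $u, v$ be independent, with $\rho(u+v) \leq 10^{-7}$. Then there is an $m \in \R$ such that $G(v-m)$ is real and
\[
\rho(u+m) + \tfrac{1}{2} \rho(v-m) \leq \rho(u+v).
\]
\end{Prop}

\begin{proof}
Denote $\eps = \rho(u+v)$, and let $c$ be a median of the distribution of $v$. First we show that $\rho(v-c) \leq 16 \eps$. For $0 < \lambda \leq 1$, let $z = \lambda(v-c)$ and $z' = -\lambda(u+c)$. These operators are independent, and $z - z' = \lambda(u+v)$. By Lemma~\ref{Lemma:Perturbation},
\[
\Var w(z) + \Var h(z) = \Var r(z) \leq \norm{r(z) - r(z')}_2^2 \leq 4 \eps.
\]
Zero is a median of $h(z)$, and the distance from a median to the mean is at most the standard deviation. So $\tr{h(z)^2} \leq 2 \Var h(z)$. Since $h^2 = w - w^2$,
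\[
\rho(z) (1 - \rho(z)) = \tr{h(z)^2} + \Var w(z) \leq 8 \eps < \tfrac{1}{4}.
\]
Thus $\rho(z)$ never equals $1/2$. It is continuous in $\lambda$ and tends to $0$ as $\lambda \rightarrow 0$, so it stays below $1/2$. Taking $\lambda = 1$, we get $\rho(v-c) \leq 16 \eps$.

Using Lemma~\ref{Lemma:Perturbation} again, for all real $s$
\begin{equation}
\label{Shift}
\norm{r(v-c-s) - r(-s)}_2 \leq 8 \sqrt{\eps}.
\end{equation}
We have $\operatorname{Im} r(-s) = h(s)$, and $h(16\sqrt{\eps}) \geq 8 \sqrt{\eps}$. So the continuous function $\operatorname{Im} G(v-c-s)$ is non-negative at $s = 16 \sqrt{\eps}$ and non-positive at $s = -16\sqrt{\eps}$. Choose a zero $s$ between these points, and let $m = c+s$. Then $d = G(v-m)$ is real and equals $\rho(v-m)$. By \eqref{Shift}, $\sqrt{d} \leq \abs{s} + 8 \sqrt{\eps} \leq 24 \sqrt{\eps}$.

Since $u + m = -(v-m) + (u+v)$, Lemma~\ref{Lemma:Perturbation} gives
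\[
\abs{G(u+m)} \leq \rho(u+m)^{1/2} \leq 26 \sqrt{\eps}.
\]
Apply \eqref{Additive-trace} to $u+m$ and $v-m$ and take real parts:
\[
\rho(u+v) \geq \rho(u+m) + d - 21 \cdot 26 \sqrt{\eps}\, d \geq \rho(u+m) + \tfrac{1}{2} d. \qedhere
\]
\end{proof}

\section{Comparison with classical sums}

\begin{Thm}
\label{Thm:Comparison}
Let $x_1, \ldots, x_n$ and $x_1', \ldots, x_n'$ be two successively independent sequences, possibly in different tracial probability spaces, such that $x_k$ and $x_k'$ have the same distribution for each $k$. Denote their sums by $S$ and $S'$.
\begin{enumerate}
\item
\label{Part:Asymptotic}
If $\rho(S) \leq 10^{-7}$, then $\abs{G(S') - G(S)} \leq 336\, \rho(S)^{3/2}$.
\item
\label{Part:Concave}
Let $C = 2 \cdot 10^7$. For any concave $\Phi: [0, \infty) \rightarrow [0, \infty)$ with $\Phi(0) = 0$,
\[
C^{-1} \tr{\Phi(S^2)} \leq \tr{\Phi(S'^2)} \leq C \tr{\Phi(S^2)}.
\]
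In particular, this applies to $\tr{1 \wedge S^2}$, to $\rk S$, and to $\tr{\abs{S}^p}$ for $0 < p \leq 2$.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose that $\eps = \rho(S) \leq 10^{-7}$. We choose real numbers $m_n, m_{n-1}, \ldots, m_1$, in this order, so that all the operators
\[
T_k = x_1 + \ldots + x_k + m_{k+1} + \ldots + m_n
\]
satisfy $\rho(T_k) \leq \eps$. This holds for $T_n = S$. Given $T_k$, let $m_k$ be the number provided by Proposition~\ref{Prop:Step} for $u = T_k - x_k$ and $v = x_k$. Then
\[
d_k := G(x_k - m_k) = \rho(x_k - m_k), \qquad \rho(T_{k-1}) + \tfrac{1}{2} d_k \leq \rho(T_k),
\]
so the construction continues. The last operator $T_0$ is a scalar, and
\begin{equation}
\label{Lower}
\rho(T_0) + \frac{1}{2} \sum_{k=1}^n d_k \leq \eps.
\end{equation}

Define $T_k'$ from the second sequence, using the same numbers $m_k$. Then $T_0' = T_0$, $T_n' = S'$, and $G(x_k' - m_k) = d_k$. By \eqref{Additive-trace} and \eqref{Elementary},
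\begin{equation}
\label{Recursion}
\abs{G(T_k') - G(T_{k-1}') - d_k} \leq 21\, \rho(T_{k-1}')^{1/2} d_k.
\end{equation}
Since $\rho \leq 1$, it follows that for all $k$,
\begin{equation}
\label{Upper}
\rho(T_k') \leq \rho(T_0) + 22 \sum_{j=1}^n d_j \leq 44 \eps.
\end{equation}
Substitute this into \eqref{Recursion} and sum over $k$. The result is that $G(S')$ differs from $G(T_0) + \sum d_k$ by at most $21 \cdot 7 \sqrt{\eps} \cdot 2 \eps$. In the same way, $G(S)$ differs from this number by at most $21 \sqrt{\eps} \cdot 2 \eps$. This proves part~\eqref{Part:Asymptotic}.

In all cases $\rho(S') \leq 10^7 \rho(S)$: either \eqref{Upper} applies, or the right-hand side exceeds $1$. Using \eqref{Elementary} and rescaling the summands,
\[
\tr{c \wedge S'^2} \leq C \tr{c \wedge S^2} \quad \text{for all } c > 0.
\]
Any $\Phi$ as in part~\eqref{Part:Concave} has the form $\Phi(s) = a \chf{s > 0} + bs + \int (c \wedge s) \,d\kappa(c)$, with $a, b \geq 0$ and $\kappa$ a positive measure. The first two terms are increasing limits of multiples of $c \wedge s$. So the upper bound follows by monotone convergence, and the lower bound by symmetry.
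\end{proof}

\begin{Ex}
Pairwise independence would not suffice. The sum of all $2^m$ Walsh functions on $\set{-1,1}^m$ has rank $2^{-m}$, while the corresponding independent sum has rank close to $1$. Nor can one compare the tails of $S$ and $S'$ directly. The normalized sum of $n$ anticommuting symmetries has norm $1$, while the normalized sum of $n$ independent signs is asymptotically Gaussian.
\end{Ex}

\subsection{Laws of large numbers and series}
From now on we take for $x_k'$ classical independent random variables, and denote them by $\xi_k$. Note that a constant can always be absorbed into one of the summands.

\begin{Cor}
\label{Cor:Arrays}
Let $\set{x_{nk}}$ be a triangular array with successively independent rows, and $a_n \in \R$. The sequence $\sum_k x_{nk} - a_n$ tends to zero in measure, respectively is tight, if and only if the same is true of $\sum_k \xi_{nk} - a_n$.

In particular, let $S_n$ be the partial sums of a successively independent, identically distributed sequence $\set{x_k}$.
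\begin{enumerate}
\item
$S_n/n - a_n \rightarrow 0$ in measure for some constants $a_n$ if and only if $t\, \tr{\chf{\abs{x_1} > t}} \rightarrow 0$ as $t \rightarrow \infty$.
\item
$S_n/\sqrt{n} - a_n$ is tight for some constants $a_n$ if and only if $\tr{x_1^2} < \infty$.
\end{enumerate}
\end{Cor}

\begin{proof}
The first statement follows from Theorem~\ref{Thm:Comparison} and the remarks after \eqref{Elementary}. It reduces the other two to their classical versions, for which see \cite{Feller,Kal}.
\end{proof}

We will need Kolmogorov's inequality, extended to this context in \cite{Batty}. Let $\set{z_k}$ be bounded, centered and successively independent, with $\sum \norm{z_k}_2^2 < \infty$. Then for each $c > 0$ there is a projection $q$ such that
\begin{equation}
\label{Kolmogorov}
\tr{1-q} \leq c^{-2} \sum_k \norm{z_k}_2^2, \qquad \sup_n \norm{(z_1 + \ldots + z_n) q} \leq c.
\end{equation}
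In this form it is Cuculescu's inequality \cite{Cuc} for the positive martingale $E_n[(\sum_k z_k)^2]$, which dominates $(z_1 + \ldots + z_n)^2$. Here $E_n$ is the conditional expectation onto $W^\ast(z_1, \ldots, z_n)$. We can now remove the moments from it, and obtain a maximal inequality of L\'{e}vy's type.

\begin{Cor}
Let $S_1, \ldots, S_n$ be the partial sums of a successively independent sequence. There are constants $a_k$ and a projection $e$ such that
\[
\tr{1-e} \leq 10^7 \tr{1 \wedge S_n^2}, \qquad \max_{k \leq n} \norm{(S_k - a_k) e} \leq 1.
\]
\end{Cor}

\begin{proof}
If $\rho(S_n) > 10^{-7}$, take $e = 0$. Otherwise let $y_k = x_k - m_k$ be as in the proof of Theorem~\ref{Thm:Comparison}, and $p_k = \chf{\abs{y_k} \leq 1}$. Apply \eqref{Kolmogorov} to $z_k = y_k p_k - \tr{y_k p_k}$ with $c = 1$. Take $e = q \wedge \bigwedge p_k$ and $a_k = \sum_{j \leq k} (m_j + \tr{y_j p_j})$. Then $(S_k - a_k) e = (z_1 + \ldots + z_k) e$, and by \eqref{Lower}, $\tr{1-e} \leq \sum \tr{1 \wedge y_k^2} \leq 4 \rho(S_n)$.
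\end{proof}

Recall that $S_n \rightarrow S$ \emph{almost uniformly} if there are projections $e$, with trace arbitrarily close to $1$, such that $\norm{(S_n - S)e} \rightarrow 0$.

\begin{Thm}
\label{Thm:Series}
For a successively independent sequence $\set{x_k}$ with partial sums $S_n$, the following are equivalent.
\begin{enumerate}
\item
$S_n$ converges almost uniformly.
\item
$S_n$ converges in measure.
\item
The distributions of $S_n$ converge weakly to a probability measure.
\item
With $p_k = \chf{\abs{x_k} \leq 1}$, the three series
\[
\sum_k \tr{1 - p_k}, \qquad \sum_k \tr{x_k p_k}, \qquad \sum_k \Var(x_k p_k)
\]
converge.
\end{enumerate}
\end{Thm}

\begin{proof}
The implications $(1) \Rightarrow (2) \Rightarrow (3)$ hold for any sequence.

Assume (3). By Corollary~\ref{Cor:Arrays}, the classical sums $\Sigma_n = \xi_1 + \ldots + \xi_n$ are tight. So are their symmetrizations, which therefore converge almost surely \cite[Chapter 4]{Kal}. By Fubini's theorem, $\Sigma_n - a_n$ converges almost surely for some constants $a_n$. Theorem~\ref{Thm:Comparison}, applied to the blocks $x_{m+1}, \ldots, x_n$, shows that $S_n - a_n$ is Cauchy in measure. Thus both $S_n$ and $S_n - a_n$ converge in distribution. It follows that $\set{a_n}$ is bounded. It has only one limit point, since no probability measure is invariant under a non-zero translation. So $\Sigma_n$ converges almost surely, and the classical three series theorem gives (4).

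The implication $(4) \Rightarrow (1)$ is the known half of the theorem, and we recall the argument. Let $z_k = x_k p_k - \tr{x_k p_k}$, and choose $n_j \uparrow \infty$ with $\sum_{k > n_j} \norm{z_k}_2^2 \leq 8^{-j}$. Let $q_j$ be the projection in \eqref{Kolmogorov} for $\set{z_k}_{k > n_j}$ and $c = 2^{-j}$, so that $\tr{1 - q_j} \leq 2^{-j}$. The projections $e_l = \bigwedge_{j \geq l} (q_j \wedge p_j)$ satisfy $\tr{e_l} \rightarrow 1$, and for each $l$, $\norm{(S_n - S_m) e_l} \rightarrow 0$ as $n, m \rightarrow \infty$. So $S_n$ has a limit in measure, and converges to it almost uniformly.
\end{proof}

\section{L\'{e}vy-It\^{o} decomposition}
Let $\set{X(t)}_{t \geq 0}$ be self-adjoint elements of $\At$ with $X(0) = 0$. For $I = [s,t)$, denote $X(I) = X(t) - X(s)$. Let $\mc{A}(I)$ be the von Neumann algebra generated by all $X(J)$ with $J \subset I$.

\begin{Defn}
$X$ is a \emph{L\'{e}vy process} if
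\begin{enumerate}
\item
$\mc{A}([0,s))$ and $\mc{A}([s,t))$ are independent for all $s < t$;
\item
for each $s$, there is a trace-preserving isomorphism from $\mc{A}([0,\infty))$ onto $\mc{A}([s,\infty))$ which takes every $X(I)$ to $X(I+s)$;
\item
$X(t) \rightarrow 0$ in measure as $t \rightarrow 0$.
\end{enumerate}
Another L\'{e}vy process $Y$ is \emph{adapted} if each $Y(I)$ is affiliated with $\mc{A}(I)$.
\end{Defn}

Fix a L\'{e}vy process $X$. If $z_j \in L^2(\mc{A}(I_j))$ for disjoint intervals $I_j$, the elements $z_j - \tr{z_j}$ are orthogonal, and so
\begin{equation}
\label{Orthogonal}
\Bigl\Vert \sum z_j \Bigr\Vert_2^2 = \sum \Var z_j + \Bigl\vert \sum \tr{z_j} \Bigr\vert^2.
\end{equation}

\begin{Lemma}
\label{Lemma:Linear}
Let $\lambda \in \R$. If $\abs{G(\lambda X(t))} \leq 1/42$ for all $t \leq t_0$, then for all such $t$ and all $n \geq 0$,
\[
\abs{G(\lambda X(2^{-n} t))} \leq 2^{1-n} \abs{G(\lambda X(t))}.
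\]
Consequently, for each $\lambda$ there is a constant $c_\lambda$ such that $\abs{G(\lambda X(t))} \leq c_\lambda t$ for all $t$.
\end{Lemma}

\begin{proof}
Denote the left-hand side by $g_n$. By \eqref{Additive-trace},
\[
g_{n-1} \geq 2 g_n \bigl( 1 - \tfrac{21}{2} g_n \bigr) \geq \tfrac{3}{2} g_n.
\]
So $\frac{21}{2} g_n \leq \frac{1}{4} (\frac{2}{3})^n$, and $\prod_{n \geq 1} (1 - \frac{21}{2} g_n) \geq \frac{1}{2}$. Iterating the first inequality now gives $g_0 \geq 2^{n-1} g_n$. For the last statement, note that a suitable $t_0 > 0$ always exists, that every point of $(0, t_0]$ has the form $2^{-n} t$ with $t_0/2 < t \leq t_0$, and that $\abs{G} \leq 1$.
\end{proof}

\subsection{Variations}
For a subdivision $\mc{I}$ of an interval $I$, with mesh $\delta(\mc{I})$, denote
\[
V(\mc{I}; f) = \sum_{J \in \mc{I}} f(X(J)).
\]
For $f(x) = x^k$, the limits of these sums are the diagonal measures of Rota and Wallstrom \cite{RW}. They were constructed for free and $q$-L\'{e}vy processes with moments by Anshelevich \cite{Ans00,Ans04}. We use the same construction, but start with resolvents in place of powers.

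\begin{Defn}
A bounded Borel function $f: \R \rightarrow \mathbb{C}$ \emph{has a variation} if there are a number $\psi(f)$ and operators $V(I; f) \in L^2(\mc{A}(I))$, additive in $I$, such that $\tr{V(I;f)} = \psi(f) \abs{I}$ and
\begin{equation}
\label{Variation}
\norm{f(X(I)) - V(I;f)}_2^2 + \bigl\vert \tr{f(X(I))} - \psi(f) \abs{I} \bigr\vert = o(\abs{I})
\end{equation}
uniformly as $\abs{I} \rightarrow 0$.
\end{Defn}

In this case \eqref{Orthogonal} shows that $V(\mc{I}; f) \rightarrow V(I; f)$ in $L^2$ as $\delta(\mc{I}) \rightarrow 0$. So $V(I;f)$ is unique, is linear and positive in $f$, and is covariant under the shifts. Moreover,
\begin{equation}
\label{Variance}
\Var V(I;f) = \lim_{n \rightarrow \infty} n\, \tau \bigl[ \abs{f}^2 (X(\abs{I}/n)) \bigr].
\end{equation}

The proof of the next lemma is the dyadic argument of L\^{e}'s stochastic sewing lemma \cite{Le}, with Proposition~\ref{Prop:Additive} as its input.

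\begin{Lemma}
\label{Lemma:Sewing}
For each $\lambda \in \R$, the function $r_\lambda(x) = r(\lambda x)$ has a variation.
\end{Lemma}

\begin{proof}
Denote $A(I) = r_\lambda(X(I))$. By Proposition~\ref{Prop:Additive} and Lemma~\ref{Lemma:Linear}, there is a constant $c$ such that whenever $I$ is divided into two intervals $I', I''$, the defect $D = A(I) - A(I') - A(I'')$ satisfies
\[
\norm{D}_2 \leq c \abs{I}, \qquad \abs{\tr{D}} \leq c \abs{I}^2.
\]
For a division into three intervals, the same holds with $2c$.

Let $\abs{I} \leq 1$, and let $\mc{I}$ be a subdivision of $I$. Divide $I$ into the element of $\mc{I}$ containing the midpoint and the two remaining intervals, which may be empty. Repeat this on each remaining interval, until $\mc{I}$ is exhausted. This expresses $A(I) - V(\mc{I}; r_\lambda)$ as a sum of defects. Those of generation $n \geq 0$ belong to at most $2^n$ disjoint intervals of length at most $2^{-n} \abs{I}$. So their sum has trace at most $2c\, 2^{-n} \abs{I}^2$ in absolute value, and standard deviation at most $2c\, 2^{-n/2} \abs{I}$. Summing over $n$,
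\begin{equation}
\label{Sewing}
\norm{A(I) - V(\mc{I}; r_\lambda)}_2 \leq 11 c \abs{I}, \qquad \abs{\tr{A(I) - V(\mc{I}; r_\lambda)}} \leq 4c \abs{I}^2.
\end{equation}
Now let $I$ be arbitrary and let $\mc{I}'$ refine $\mc{I}$. Apply \eqref{Sewing} to each element of $\mc{I}$, and use \eqref{Orthogonal}. We get $\norm{V(\mc{I}; r_\lambda) - V(\mc{I}'; r_\lambda)}_2^2 = O(\delta(\mc{I}))$. Since any two subdivisions have a common refinement, the sums converge in $L^2$ as the mesh tends to zero. The limit $V(I; r_\lambda)$ is additive and satisfies \eqref{Sewing}. Its trace is an additive, locally bounded function of $\abs{I}$, and so is linear.
\end{proof}

\begin{Prop}
\label{Prop:Triple}
There are unique $\gamma \in \R$, $\sigma \geq 0$, and a measure $\nu$ on $\R \setminus \set{0}$ with $\int (1 \wedge x^2) \,d\nu < \infty$, with the following property. Call a bounded Borel function $f$ \emph{admissible} if it is continuous at $\nu$-almost every point, $f(0) = 0$, and $f(x) = \alpha x + \beta x^2 + o(x^2)$ at zero. Then every admissible $f$ has a variation, and
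\begin{align}
\label{Mean}
\psi(f) &= \alpha \gamma + \beta \sigma^2 + \int \bigl( f(x) - \alpha x \chf{\abs{x} \leq 1} \bigr) \,d\nu(x), \\
\label{Isometry}
\Var V(I;f) &= \abs{I} \Bigl( \abs{\alpha}^2 \sigma^2 + \int \abs{f}^2 \,d\nu \Bigr).
\end{align}
\end{Prop}

\begin{proof}
Let $\widehat{\R} = \R \cup \set{\infty}$. Let $\mc{D}$ be the span of $1$ and the functions $(1 - i \lambda x)^{-1}$ for real $\lambda \neq 0, \pm 1$. It is dense in $C(\widehat{\R})$, since a complex measure on $\R$ is determined by its Cauchy transform. The functions $h$ and $w$ are linear combinations of $r_1$ and $r_{-1}$, and
\[
r_\lambda(x) = -i \lambda h(x) + w(x) \Bigl( 1 + \frac{\lambda^2 - 1}{1 - i \lambda x} \Bigr).
\]
So by Lemma~\ref{Lemma:Sewing}, $\alpha h + w g$ has a variation for every $g \in \mc{D}$.

Define measures $\mu_t$ by $\int g \,d\mu_t = t^{-1} \tr{(wg)(X(t))}$. Their masses are bounded by Lemma~\ref{Lemma:Linear}, and these integrals converge as $t \rightarrow 0$ for $g \in \mc{D}$. So $\mu_t$ converges weakly to a finite measure $\mu$ on $\widehat{\R}$.

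We claim that $\mu(\set{\infty}) = 0$. The function $\rho(\lambda X(t))$ is continuous in $t$ and decreases to zero as $\lambda \downarrow 0$. By Dini's theorem, Lemma~\ref{Lemma:Linear} applies with $t_0 = 1$ for all small $\lambda > 0$. The function $w(\lambda x)/w(x)$ is positive and continuous on $\widehat{\R}$, with value $1$ at infinity. Therefore
\[
\mu(\set{\infty}) \leq \lim_{n \rightarrow \infty} 2^n \rho(\lambda X(2^{-n})) \leq 2 \abs{G(\lambda X(1))},
\]
and the right-hand side tends to zero with $\lambda$. Now let
\[
\sigma^2 = \mu(\set{0}), \quad d\nu = w^{-1} d\mu \ \text{ on } \R \setminus \set{0}, \quad \gamma = \psi(h) + \int \bigl( x \chf{\abs{x} \leq 1} - h \bigr) \,d\nu.
\]

An admissible $f$ equals $\alpha h + wg$, where $g$ is bounded and $\mu$-almost everywhere continuous, and $g(0) = \beta$. Choose $g_n \in \mc{D}$ converging to $g$ in $L^2(\mu)$, and let $f_n = \alpha h + w g_n$. By weak convergence,
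\begin{align*}
\eta_n &:= \limsup_{t \rightarrow 0} t^{-1} \tau \bigl[ \bigl( \abs{f - f_n} + \abs{f - f_n}^2 \bigr) (X(t)) \bigr] \\
&\leq \int \bigl( \abs{g - g_n} + \abs{g - g_n}^2 \bigr) \,d\mu \longrightarrow 0.
\end{align*}
We have $\abs{\psi(f_n - f_m)} \leq \eta_n + \eta_m$, and by \eqref{Variance},
\[
\Var V(I; f_n - f_m) \leq 2 \abs{I} (\eta_n + \eta_m).
\]
So $\psi(f_n)$ and $V(I; f_n)$ converge. Their limits satisfy \eqref{Variation} for $f$: by the triangle inequality, the left-hand side of \eqref{Variation} divided by $\abs{I}$ has upper limit $O(\eta_n)$ for every $n$.

Finally, $\psi(f) = \alpha \psi(h) + \int g \,d\mu$, which is \eqref{Mean}. This formula determines the triple. Applied to the admissible function $\abs{f}^2$ and combined with \eqref{Variance}, it gives \eqref{Isometry}.
\end{proof}

\subsection{The jump measure}
For $f \in C_c(\R \setminus \set{0})$, define
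\[
N(I; f) = V(I; f), \qquad \Nt(I; f) = N(I; f) - \abs{I} \int f \,d\nu.
\]
The map $N(I; \cdot)$ is positive, and $\tr{N(I;f)} = \abs{I} \int f \,d\nu$. So it extends to a bounded positive map from $L^1(\nu)$ to $L^1(\mc{A}(I))$. By \eqref{Isometry}, $\Nt(I; \cdot)$ extends to $\abs{I}^{1/2}$ times an isometry from $L^2(\nu)$ to $L^2(\mc{A}(I))$. The relation between $N$ and $\Nt$ persists on $L^1(\nu) \cap L^2(\nu)$. For $\nu(E) < \infty$ we write $N(I; E) = N(I; \chf{E})$. This positive operator-valued measure is the \emph{jump measure} of $X$.

\begin{Lemma}
\label{Lemma:Rank}
For $f \in L^1(\nu)$, $\rk N(I; f) \leq \abs{I}\, \nu(f \neq 0)$.
\end{Lemma}

\begin{proof}
Let $O \subset \R \setminus \set{0}$ be open, and first let $f \in C_c(O)$. Choose $g \in C_c(O)$ with $\chf{f \neq 0} \leq g \leq 1$. Then
\[
\rk V(\mc{I}; f) \leq \tr{V(\mc{I}; g)} \longrightarrow \abs{I} \int g \,d\nu \leq \abs{I}\, \nu(O).
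\]
By lower semicontinuity of the rank, $\rk N(I;f) \leq \abs{I}\, \nu(O)$ for such $f$, and then for all $f \in L^1(\nu)$ vanishing outside $O$. It remains to use the outer regularity of $\nu$.
\end{proof}

Thus if $\int (1 \wedge \abs{f}) \,d\nu < \infty$, the operators $N(I; f \chf{\abs{f} \leq K})$ converge in measure as $K \rightarrow \infty$. We denote the limit by $N(I;f)$ as well. This extension is linear and still satisfies Lemma~\ref{Lemma:Rank}.

Define the \emph{Brownian part} of $X$ by
\[
B(I) = V(I; h) - \psi(h) \abs{I} - \Nt(I; h).
\]
For every admissible $f$,
\begin{equation}
\label{Expansion}
V(I; f) = \psi(f) \abs{I} + \alpha B(I) + \Nt(I; f).
\end{equation}
Indeed, after subtracting $\alpha h$ we may assume that $\alpha = 0$. In that case, approximate $f$ in $L^2(\nu)$ by elements of $C_c(\R \setminus \set{0})$ and use \eqref{Isometry}. We write $B(t)$, $N(t;f)$ when $I = [0,t)$. By construction, $B$ and each $N(\cdot\,; E)$ are adapted L\'{e}vy processes, and so is $X - B$.

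\begin{Thm}
\label{Thm:Levy-Ito}
Let $X$ be a L\'{e}vy process. All sums below are over subdivisions of $[0,t)$ with mesh tending to zero, and $E, F$ are sets of finite $\nu$-measure.
\begin{enumerate}
\item
\label{Part:Decomposition}
In the algebra $\At$,
\[
X(t) = \gamma t + B(t) + \Nt \bigl( t; x \chf{\abs{x} \leq 1} \bigr) + N \bigl( t; x \chf{\abs{x} > 1} \bigr).
\]
\item
\label{Part:Variations}
If $f$ is continuous, possibly unbounded, and $f(x) = \alpha x + \beta x^2 + o(x^2)$ at zero, then
\[
\sum f(X(J)) \longrightarrow \alpha X(t) + \beta \sigma^2 t + N(t; f - \alpha x)
\]
in measure. In particular, $\sum X(J)^k \rightarrow \delta_{k2} \sigma^2 t + N(t; x^k)$ for $k \geq 2$.
\item
\label{Part:Exponential}
$\tr{B(t)} = 0$, $\tr{B(t)^2} = \sigma^2 t$, and for all real $\theta$,
\[
\tau \bigl[ e^{\theta B(t)} \bigr] \leq e^{\theta^2 \sigma^2 t/2}, \qquad
\tau \bigl[ e^{\theta N(t; E)} \bigr] \leq e^{t \nu(E) (e^\theta - 1)}.
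\]
\item
\label{Part:Table}
The classical It\^{o} table holds. That is, in $L^1$
\[
\sum B(J)^2 \rightarrow \sigma^2 t, \qquad \sum N(J; E) N(J; F) \rightarrow N(t; E \cap F),
\]
while $\sum B(J) N(J;E)$ and $\sum N(J;E) B(J)$ tend to zero.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $K > 1$ be such that $\nu(\set{-K, K}) = 0$. The function $\chf{\abs{x} > K}$ is admissible. So replacing any $f$ by $f \chf{\abs{x} \leq K}$ changes $V(\mc{I}; f)$ by an operator of rank at most
\begin{equation}
\label{Large}
\tr{V(\mc{I}; \chf{\abs{x} > K})} \longrightarrow t\, \nu(\abs{x} > K).
\end{equation}
For $f(x) = x$, the sum $V(\mc{I}; f)$ equals $X(t)$. Therefore
\[
\rk \bigl( X(t) - V(t; x \chf{\abs{x} \leq K}) \bigr) \leq t\, \nu(\abs{x} > K).
\]
On the other hand, by \eqref{Mean} and \eqref{Expansion},
\[
V(t; x \chf{\abs{x} \leq K}) = \gamma t + B(t) + \Nt(t; x \chf{\abs{x} \leq 1}) + N(t; x \chf{1 < \abs{x} \leq K}).
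\]
Letting $K \rightarrow \infty$ proves part~\eqref{Part:Decomposition}.

In part~\eqref{Part:Variations} we may assume that $\alpha = 0$. Then by \eqref{Mean} and \eqref{Expansion},
\[
V(t; f \chf{\abs{x} \leq K}) = \beta \sigma^2 t + N(t; f \chf{\abs{x} \leq K}).
\]
By \eqref{Large} and Lemma~\ref{Lemma:Rank}, removing the truncation changes the sums over fine subdivisions, as well as the right-hand side, by operators whose rank is arbitrarily small for large $K$. The claim follows.

For the remaining parts, let $Y(I) = \alpha B(I) + \Nt(I; f)$, where $\alpha \in \R$ and $f \in L^2(\nu)$ is real and bounded. Choose uniformly bounded real functions $f_n \in \alpha h + C_c(\R \setminus \set{0})$ which converge to $f$ in $L^2(\nu)$. They are admissible, and by \eqref{Expansion},
\begin{equation}
\label{Approximation}
\bigl\Vert Y(I) - V(I; f_n) + \psi(f_n) \abs{I} \bigr\Vert_2^2 = \abs{I} \int \abs{f - f_n}^2 \,d\nu.
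\end{equation}
Together with \eqref{Isometry}, this gives $\tr{Y(t)^2} = t (\alpha^2 \sigma^2 + \int f^2 \,d\nu)$.

The Golden-Thompson inequality states that $\tr{e^{a+b}} \leq \tr{e^a e^b}$ for self-adjoint $a, b \in \mc{A}$ \cite{Ruskai}. We iterate it, as in \cite{AhW}, using the independence of each increment from the past:
\[
\tr{\exp V(\mc{I}; f_n)} \leq \prod_{J \in \mc{I}} \tau \bigl[ e^{f_n(X(J))} \bigr] \leq \exp \tau \bigl[ V(\mc{I}; e^{f_n} - 1) \bigr].
\]
The function $e^{f_n} - 1$ is admissible. By Fatou's lemma for weak convergence and \eqref{Mean},
\[
\log \tau \bigl[ e^{V(t; f_n) - \psi(f_n) t} \bigr] \leq t \Bigl( \frac{\alpha^2 \sigma^2}{2} + \int (e^{f_n} - 1 - f_n) \,d\nu \Bigr).
\]
The integrals converge as $n \rightarrow \infty$, since the $f_n$ are uniformly bounded and converge in $L^2(\nu)$. So by Fatou's lemma again, $\log \tr{e^{Y(t)}}$ satisfies the same bound with $f$ in place of $f_n$. The choices $(\alpha, f) = (\theta, 0)$ and $(0, \theta \chf{E})$ give part~\eqref{Part:Exponential}.

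Finally, by \eqref{Variation} and \eqref{Approximation},
\[
\lim_{\delta(\mc{I}) \rightarrow 0} \sum \norm{Y(J) - f_n(X(J))}_2^2 = t \int \abs{f - f_n}^2 \,d\nu.
\]
This is unaffected by adding a multiple of $\abs{J}$ to $Y(J)$. Let $Y'$, $\alpha'$, $f'$, $f_n'$ be a second set of such data. By the Cauchy-Schwarz inequality, the upper limit of
\[
\Bigl\Vert \sum Y(J) Y'(J) - V(\mc{I}; f_n f_n') \Bigr\Vert_1
\]
as $\delta(\mc{I}) \rightarrow 0$ tends to zero as $n \rightarrow \infty$. Also $V(t; f_n f_n') = \alpha \alpha' \sigma^2 t + N(t; f_n f_n')$, and $f_n f_n' \rightarrow f f'$ in $L^1(\nu)$. Therefore $\sum Y(J) Y'(J) \rightarrow \alpha \alpha' \sigma^2 t + N(t; f f')$ in $L^1$, which contains part~\eqref{Part:Table}.
\end{proof}

There are no paths in this context, but the splitting into a continuous part and a jump part is nevertheless intrinsic. We use subscripts to indicate the process to which an object belongs.

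\begin{Prop}
\label{Prop:Unique}
We have $\nu_B = 0$ and $\sigma_{X-B} = 0$. Conversely, if $X = Y + Z$ for adapted L\'{e}vy processes with $\nu_Y = 0$ and $\sigma_Z = 0$, then $Y(t) = B(t) + \gamma_Y t$.
\end{Prop}

\begin{proof}
Let $X = Y + Z$, and assume only that $\nu_Y = 0$. By Theorem~\ref{Thm:Levy-Ito}, $Y(t) = \gamma_Y t + B_Y(t)$ and $\norm{Y(t)}_4 = O(t^{1/2})$ as $t \rightarrow 0$. By Lemma~\ref{Lemma:Linear}, $\norm{r_\lambda(Z(t))}_4^4 \leq \rho(\lambda Z(t)) = O(t)$. Inequality \eqref{Additive-L2}, which does not require independence, and H\"{o}lder's inequality now give
\[
\norm{r_\lambda(X(I)) - r_\lambda(Y(I)) - r_\lambda(Z(I))}_2^2 = O(\abs{I}^{3/2}).
\]
Summing over a subdivision, we see that $V_X(t; r_\lambda) - V_Y(t; r_\lambda) - V_Z(t; r_\lambda)$ has zero variance. Substitute \eqref{Expansion} and divide by $-i\lambda$:
\[
B_X(t) - B_Y(t) - B_Z(t) = \Nt_Z(t; k_\lambda) - \Nt_X(t; k_\lambda), \qquad k_\lambda(x) = \frac{x}{1 - i \lambda x}.
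\]
Since $\abs{k_\lambda(x)} \leq \abs{x} \wedge \lambda^{-1}$, the right-hand side tends to zero in $L^2$ as $\lambda \rightarrow \infty$. So $B_X = B_Y + B_Z$. If $\sigma_Z = 0$, then $B_Z = 0$, and the converse statement follows.

Now take $Y = B$. Since $\tr{B(t)^4} = O(t^2)$, formula \eqref{Mean} shows that $\nu_Y = 0$. Since $Y$ is centered, $B_Y = Y$. Therefore $B_{X-B} = 0$.
\end{proof}

\begin{Cor}
Let $\xi$ be the classical L\'{e}vy process with the triple $(\gamma, \sigma^2, \nu)$ of $X$. With $\Phi$ and $C$ as in Theorem~\ref{Thm:Comparison},
\[
C^{-1}\, \mathbb{E} \bigl[ \Phi(\xi(t)^2) \bigr] \leq \tr{\Phi(X(t)^2)} \leq C\, \mathbb{E} \bigl[ \Phi(\xi(t)^2) \bigr].
\]
In particular, for $t > 0$ and $0 < p \leq 2$, $X(t) \in L^p$ if and only if $\int_{\abs{x} > 1} \abs{x}^p \,d\nu < \infty$.
\end{Cor}

\begin{proof}
The function $e^{i \theta x} - 1$ is admissible, so
\[
\tau \bigl[ e^{i \theta X(t/n)} \bigr]^n \longrightarrow \exp \bigl( t \psi(e^{i \theta x} - 1) \bigr).
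\]
By \eqref{Mean}, the limit is the characteristic function of $\xi(t)$. Thus sums of $n$ classical independent copies of $X(t/n)$ converge in distribution to $\xi(t)$. Theorem~\ref{Thm:Comparison} now gives the result for $\Phi(s) = c \wedge s$, and the general case follows as in the proof of that theorem.
\end{proof}

\begin{Remark}
For a free L\'{e}vy process, the limit theorem of \cite{BP99} shows that the distributions of $\xi(t)$ and $X(t)$ correspond under the Bercovici-Pata bijection. In general the triple does not determine the distribution: all $q$-Brownian motions have the triple $(0,1,0)$. We make no assertion about independence between $B$ and $N$. We do not know whether Theorems~\ref{Thm:Comparison} and~\ref{Thm:Levy-Ito} extend to independence with amalgamation over a subalgebra.
\end{Remark}

\end{document}
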